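\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon
\SetKwFor{RepTimes}{repeat}{times}{end}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\capsum}{\textsc{Capacitated $k$-sumRadii}\xspace}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\veps}{\varepsilon}
\newcommand{\inv}[1]{\textbf{Invariant~#1}}

\title{A Short Proof of the FPT Approximation\\ for Capacitated Sum of Radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \capsum problem, $n$ points of a metric space must be divided among $k$
centers, each with its own capacity, so that the sum of the cluster radii is as
small as possible. Jaiswal, Kumar and Yadav gave a randomized
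$(4+\sqrt{13}+\veps)$-approximation, valid for every $L_p$ norm of the radii, that
runs in time $2^{O(k^3+k\log(k/\veps))}\cdot\poly(n)$. We give a short,
self-contained proof of this theorem. Our algorithm is deterministic and picks all
$k$ centers by the same rule. It prunes only the candidates for a center, never the
points to be clustered, and a feasible assignment is obtained from the optimal one
by a single round of swaps. The argument gives the ratio $7+\veps$, and changing one
constant recovers the ratio $3+2\sqrt2+\veps$ of Filtser and Gadekar.
\end{abstract}

\section{Introduction}

Many clustering tasks ask for $k$ centers in a metric space, together with an
assignment of every point to a center. The radius of a cluster is the largest
distance from its center to a point assigned to it. Minimizing the largest radius is
the $k$-center problem, and minimizing the total is the sum of radii problem. The
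$L_p$ norms of the radii interpolate between the two. In the \capsum problem, a
point $x$ can serve at most $U_x$ points when it is used as a center, and it can be
used only once.

This problem has been studied mainly through fixed-parameter tractable (FPT)
approximation algorithms, whose running time is $f(k)\cdot\poly(n)$. Inamdar and
Varadarajan~\cite{IV20} obtained a constant ratio when all capacities are equal. For
general capacities, Bandyapadhyay, Lochet and Saurabh~\cite{BLS23} gave the ratio
$15+\veps$. Jaiswal, Kumar and Yadav~\cite{JKY24} repaired a step of that argument
and proved the following result.

\begin{theorem}[{\cite[Theorem 2]{JKY24}}]\label{thm:jky}
For every $\veps>0$ and $p\ge1$, \capsum with general capacities and the $L_p$ norm
of the radii as objective has a randomized $(4+\sqrt{13}+\veps)$-approximation
algorithm with expected running time $2^{O(k^3+k\log(k/\veps))}\cdot\poly(n)$.
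\end{theorem}

Filtser and Gadekar~\cite{FG26} lowered the ratio from about $7.61$ to
$3+2\sqrt2+\veps\approx5.83$, for all monotone symmetric norms. For the sum
objective, Dai and Li~\cite{DL26} recently reached $5+\veps$, and Feng et
al.~\cite{FLFHF26} reached $3$. Our aim is a simpler proof of
Theorem~\ref{thm:jky}, and we claim no new approximation ratio. The paper
\cite{JKY24} also contains an algorithm for uniform capacities and a hardness
result. Those have separate proofs, which we do not revisit.

\subsection{Our Results and Techniques}

The difficulty with general capacities is that a center which looks as good as an
optimal one may be far from the cluster it is meant to replace. Such a center has to
be filled with points of other clusters. Two centers must not claim the same point,
and the clusters that give up points must be able to take the abandoned ones in
return.

Earlier proofs arrange this by deleting points from the set in which they search,
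and by sorting the clusters into classes that are treated differently. The algorithm
of~\cite{JKY24} maintains four index sets, moves indices between them, and sometimes
restarts. Filtser and Gadekar~\cite{FG26} process the clusters by increasing radius,
search for dense balls among the remaining points, and exchange points between
clusters. The proof closest to ours is that of Dai and Li~\cite[Section 4]{DL26},
which builds on~\cite{FG26}. It has three procedures and four classes of indices,
maintains a shrinking set of points, and chooses the centers of the donating
clusters in a separate stage. The algorithm of~\cite{FLFHF26} coordinates whole
chains of exchanges.

We remove this bookkeeping with two observations. First, it is enough to prune
\emph{candidate centers}. The weight that ranks the candidates is then fixed in
advance, and a single pruning rule both discards misleading candidates and keeps the
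optimal centers of other clusters available. Second, one test replaces the classes
and the deletion of points. We require the $j$th chosen ball to overlap exactly the
same earlier chosen balls as the $j$th optimal ball does, where two balls overlap if
the distance between their centers is at most the sum of their radii. One direction
of this equivalence stops two centers from claiming the same point. The other puts
each donating center in the right place. As a result, the algorithm treats all
clusters alike and remembers only the centers it has chosen.

Several ingredients come from earlier work. Guessing the radii and replacing a
cluster by a dense ball go back to~\cite{BLS23}. The weight function, and pruning
that makes progress by eliminating one optimal ball at a time, appear
in~\cite{JKY24}. The increasing order of radii and the size-preserving exchange are
from~\cite{FG26}. Dai and Li~\cite{DL26} also avoid the other optimal centers, and
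they impose one direction of our test on the donating centers. We use no result of
these papers as a black box.

\begin{theorem}\label{thm:main}
For every $\veps\in(0,1]$ and $p\in[1,\infty]$, \capsum with general capacities and
the $L_p$ norm of the radii as objective has a deterministic
$(7+\veps)$-approximation algorithm with running time
$2^{O(k^2\log k+k\log(k/\veps))}\cdot\poly(n)$. The ratio can be lowered to
$3+2\sqrt2+\veps$ with the same running time.
\end{theorem}

Since $7<4+\sqrt{13}$, the first statement already implies Theorem~\ref{thm:jky}.

\subsection{Preliminaries}

An instance consists of a metric space $(P,d)$ on $n$ points, an integer $k$, and an
integer capacity $U_x\ge0$ for each $x\in P$. A solution consists of distinct centers
$c_1,\dots,c_k\in P$ and a partition of $P$ into clusters $C_1,\dots,C_k$ with
$|C_j|\le U_{c_j}$. The radius of $C_j$ is $\max_{y\in C_j}d(y,c_j)$, or $0$ if $C_j$
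is empty. The cost is the $L_p$ norm of the vector of radii. We assume that a
solution exists and that $k\ge2$, since for $k=1$ one can try every center. We write
$[k]=\{1,\dots,k\}$ and $B(x,r)=\{y\in P:d(x,y)\le r\}$, so $B(x,0)=\{x\}$.

Fix an optimal solution, of cost $\opt$, with centers $c_j^\star$, clusters
$C_j^\star$ and radii $r_1^\star\le\dots\le r_k^\star$. The following way of guessing
the radii is standard~\cite{BLS23}.

\begin{lemma}\label{lem:radii}
For $\veps\in(0,1]$, one can enumerate at most $n^2(\lceil k/\veps\rceil+1)^k$
vectors, one of which, $r=(r_1,\dots,r_k)$, satisfies $r_1\le\dots\le r_k$,
$r_j\ge r_j^\star$ for all $j$, and $\|r\|_p\le(1+\veps)\opt$.
\end{lemma}

\begin{proof}
For each of the at most $n^2$ distances $\Delta$, including $0$, list all vectors
with entries in $\{a\veps\Delta/k: a=0,1,\dots,\lceil k/\veps\rceil\}$. Take
$\Delta=r_k^\star$ and round each $r_j^\star$ up to the nearest such value. This
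preserves the order, and
$\|r-r^\star\|_p\le\|r-r^\star\|_1\le\veps\Delta\le\veps\,\opt$.
\end{proof}

Given centers $c_j$ and bounds $R_j$, a partition with $C_j\subseteq B(c_j,R_j)$ and
$|C_j|\le U_{c_j}$ is a bipartite $b$-matching between points and centers. One
maximum flow computation finds such a partition or shows that there is none.

\subsection{Related Work}

Without capacities, the sum of radii has a polynomial time $3.504$-approximation due
to Charikar and Panigrahy~\cite{CP04}, which Buchem et al.~\cite{BERW24} improved to
$3+\veps$. Grandoni, Gupta and Yadav~\cite{GGY26} gave an FPT approximation scheme.
With uniform capacities, the FPT ratio for the sum went from $28$~\cite{IV20} through
$4+\veps$~\cite{BLS23} and $3+\veps$~\cite{JKY24} to $2$~\cite{FLFHF26}. With general
capacities, Feng et al.~\cite{FLFHF26} show that no deterministic FPT algorithm has a
constant ratio below $3$ unless $\mathsf{FPT}=\mathsf{W[1]}$. Dai, Li and
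Peng~\cite{DLP25} gave an FPT $3$-approximation for capacitated $k$-center.

The rest of the paper proves Theorem~\ref{thm:main}. Section~\ref{sec:algo} states the
algorithm, Section~\ref{sec:analysis} establishes the ratio $7+\veps$, and
Section~\ref{sec:improve} improves the constant.

\section{Non-uniform Capacities}

Let $r_1\le\dots\le r_k$ be the radii from Lemma~\ref{lem:radii}, so that
$C_j^\star\subseteq B(c_j^\star,r_j)$. For each $j\in[k]$, define the \emph{weight}
of a point $x$ by
\[
  w_j(x):=\min\bigl(U_x,\ |B(x,r_j)|\bigr).
\]
Then $w_j(c_j^\star)\ge|C_j^\star|$. Any point with $w_j(x)\ge|C_j^\star|$ can be used
in two ways. If it is near $c_j^\star$, it can serve $C_j^\star$ with a slightly
larger radius. If it is far from $c_j^\star$, it can still serve $|C_j^\star|$ points
of its own ball $B(x,r_j)$. To make the second use possible, we look for centers
$c_1,\dots,c_k$ that satisfy the following conditions for every $j\in[k]$.
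\begin{itemize}
\item \inv{1}: $w_j(c_j)\ge|C_j^\star|$, and $c_j\ne c_i^\star$ for all $i\ne j$.
\item \inv{2}: For all $h<j$, we have $d(c_h,c_j)\le r_h+r_j$ if and only if
  $d(c_h,c_j^\star)\le r_h+r_j$.
\item \inv{3}: For all $i\in[k]$, if $d(c_j,c_i^\star)\le r_i+r_j$, then
  $d(c_j,c_j^\star)\le2(r_i+r_j)$.
\end{itemize}

\subsection{Algorithm Description}\label{sec:algo}

Algorithm~\ref{algo} chooses the centers in order. Iteration $j$ shrinks a set $X$ of
candidates for $c_j$ and then takes the \emph{heaviest} one left, meaning the one
that maximizes $w_j$, with ties broken by a fixed order on $P$. Each guess stands for
branching over all its options. A branch is abandoned if $X$ becomes empty or if the
last line finds no partition. The full algorithm runs every branch on every vector
from Lemma~\ref{lem:radii} and returns the cheapest solution found.

\begin{algorithm}[H]
\caption{One branch of the algorithm for \capsum.}\label{algo}
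\KwIn{The instance and radii $r_1\le\dots\le r_k$.}
\For{$j=1,\dots,k$}{
  $X:=P\setminus\{c_1,\dots,c_{j-1}\}$.\label{l:init}\;
  \For{$h=1,\dots,j-1$}{
    Guess whether to set $X:=X\cap B(c_h,r_h+r_j)$ or
    $X:=X\setminus B(c_h,r_h+r_j)$.\label{l:side}\;
  }
  Guess $t\in\{0,1,\dots,2k\}$.\label{l:t}\;
  \RepTimes{$t$}{
    Let $x$ be the heaviest point of $X$.\;
    Guess $\rho\in\{0,\,r_1+r_j,\dots,\,r_k+r_j\}$ and set
    $X:=X\setminus B(x,2\rho)$.\label{l:prune}\;
  }
  Let $c_j$ be the heaviest point of $X$.\;
}
Use maximum flow to find a partition of $P$ with $C_j\subseteq B(c_j,7r_j)$ and
$|C_j|\le U_{c_j}$ for all $j$, and output it.\label{l:out}\;
\end{algorithm}

\subsection{Analysis}\label{sec:analysis}

We first show that some branch achieves the invariants, and then that the invariants
guarantee a partition.

\begin{lemma}\label{lem:inv}
Some branch of Algorithm~\ref{algo} chooses centers that satisfy all three invariants
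for every $j\in[k]$.
\end{lemma}

\begin{proof}
Suppose the invariants hold for all indices below $j$. We describe guesses for
iteration $j$ that keep $c_j^\star$ in $X$ throughout. After line~\ref{l:init} we have
$c_j^\star\in X$, by \inv{1} for the earlier indices. In line~\ref{l:side}, always
take the side that contains $c_j^\star$. Then \inv{2} holds whichever point of $X$
becomes $c_j$.

Consider the at most $2k$ pairs $(i,\rho)$ with $i\in[k]$ and
$\rho\in\{0,r_i+r_j\}$. Say that such a pair \emph{rejects} a point $x$ if
\[
  d(x,c_i^\star)\le\rho\qquad\text{and}\qquad d(x,c_j^\star)>2\rho .
\]
As long as some pair $(i,\rho)$ rejects the heaviest point $x$ of $X$, execute
line~\ref{l:prune} with this $\rho$. The deleted ball $B(x,2\rho)$ does not contain
$c_j^\star$. It does contain all of $B(c_i^\star,\rho)$, so this pair never again
rejects a point of $X$. The process therefore stops after at most $2k$ deletions, and
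we take their number as $t$ in line~\ref{l:t}.

Now no pair rejects $c_j$. For the pairs with $\rho=r_i+r_j$, this is \inv{3}. For
the pairs with $\rho=0$, it says that $c_j=c_i^\star$ implies $c_j=c_j^\star$, and
hence $i=j$. Finally, $c_j^\star\in X$ gives
$w_j(c_j)\ge w_j(c_j^\star)\ge|C_j^\star|$. So \inv{1} holds as well.
\end{proof}

\begin{lemma}\label{lem:feas}
If $c_1,\dots,c_k$ satisfy the three invariants, then the partition sought in
line~\ref{l:out} exists.
\end{lemma}

\begin{proof}
Call an index $j$ \emph{near} if $d(c_j,c_j^\star)\le4r_j$, and \emph{far} otherwise.
If $j$ is near, then $C_j^\star\subseteq B(c_j,5r_j)$. We note that
\begin{equation}\label{eq:near}
  \text{if $h<j$ and $d(c_h,c_j)\le r_h+r_j$, then $j$ is near.}
\end{equation}
Indeed, \inv{2} gives $d(c_h,c_j^\star)\le r_h+r_j$, and so
$d(c_j,c_j^\star)\le2(r_h+r_j)\le4r_j$.

For each far $j$, use \inv{1} to choose $D_j\subseteq B(c_j,r_j)$ with
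$|D_j|=|C_j^\star|$. These sets are pairwise disjoint: if $D_h$ met $D_j$ with $h<j$,
then $j$ would be near by~\eqref{eq:near}.

Suppose that $j$ is far and $D_j$ meets $C_i^\star$. We claim that $i$ is near and
$C_j^\star\subseteq B(c_i,7r_i)$. A common point gives $d(c_j,c_i^\star)\le r_i+r_j$,
so by \inv{3},
\begin{equation}\label{eq:larger}
  4r_j<d(c_j,c_j^\star)\le2(r_i+r_j).
\end{equation}
Thus $r_j<r_i$, and so $j<i$. Now \inv{2} for the indices $j<i$ gives
$d(c_j,c_i)\le r_i+r_j$, and $i$ is near by~\eqref{eq:near}. Moreover, every
$y\in C_j^\star$ satisfies
\begin{equation}\label{eq:reach}
  d(y,c_i)\le d(y,c_j^\star)+d(c_j^\star,c_j)+d(c_j,c_i)
  \le r_j+2(r_i+r_j)+(r_i+r_j)=3r_i+4r_j ,
\end{equation}
which is at most $7r_i$. This proves the claim.

By the claim, the sets $D_j$ meet only clusters with near indices. Hence the sets
$D_j$ and $C_j^\star$, over all far $j$, are pairwise disjoint. Let $\pi$ be a
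permutation of $P$ that swaps $C_j^\star$ with $D_j$ for each far $j$ and fixes all
other points. The sets $C_i:=\pi(C_i^\star)$ partition $P$, and
$|C_i|=|C_i^\star|\le U_{c_i}$ by \inv{1}. If $i$ is far, then
$C_i=D_i\subseteq B(c_i,r_i)$. If $i$ is near, then each point of $C_i$ lies either in
$C_i^\star$ or in some $C_j^\star$ with $j$ far and $D_j\cap C_i^\star\ne\emptyset$.
In both cases it lies in $B(c_i,7r_i)$.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:main}]
Every output is feasible, because line~\ref{l:init} makes the centers distinct and
line~\ref{l:out} enforces the capacities. Apply Lemma~\ref{lem:radii} with $\veps/7$
in place of $\veps$. By Lemmas~\ref{lem:inv} and~\ref{lem:feas}, some branch outputs a
solution of cost at most $7\|r\|_p\le(7+\veps)\opt$. One iteration has at most
$2^k(2k+1)(k+1)^{2k}$ sequences of guesses. So there are $2^{O(k^2\log k)}$ branches
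for each of the $2^{O(k\log(k/\veps))}n^2$ vectors of radii, and each branch takes
polynomial time.
\end{proof}

\subsection{Improvement in Approximation Ratio from $7$ to $3+2\sqrt2$}
\label{sec:improve}

Let $\alpha=3+2\sqrt2$, and replace $7r_j$ by $\alpha r_j$ in line~\ref{l:out}.
Lemma~\ref{lem:inv} is unaffected. In the proof of Lemma~\ref{lem:feas}, call $j$ near
if $d(c_j,c_j^\star)\le(\alpha-1)r_j$. A near index then has
$C_j^\star\subseteq B(c_j,\alpha r_j)$, and~\eqref{eq:near} still holds because
$\alpha-1\ge4$. Inequality~\eqref{eq:larger} becomes $(2+2\sqrt2)r_j<2(r_i+r_j)$, that
is, $\sqrt2\,r_j<r_i$. So again $j<i$, and the bound in~\eqref{eq:reach} is at most
$3r_i+2\sqrt2\,r_i=\alpha r_i$. The rest of the proof is the same with $\alpha$ in
place of $7$, which gives the second statement of Theorem~\ref{thm:main}.

\end{document}
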